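\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\h}{\tfrac12}
\newcommand{\q}{\tfrac14}

\title{\bf General solution of the Gel'fand--Tsetlin selection rules for simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All realizations of a simple Lie algebra of rank at least two by difference operators obeying the Gel'fand--Tsetlin selection rules are found. The number of variables and the meromorphic coefficients are arbitrary. The indecomposable solutions are the Gerasimov--Kharchev--Lebedev--Oblezin realizations, their restrictions along seven kinds of embedding, deformations of Ruijsenaars type for $B_n$ and $G_2$, and one isolated realization of $G_2$ in three variables.
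\end{abstract}

\section{Introduction}

In the basis introduced by Gel'fand and Tsetlin in 1950 \cite{GT}, the generator of a simple root of $A_n$ changes one entry in one row of a triangular pattern. Leznov \cite{L1} turned this selection rule into an ansatz. Assuming that the coefficients factorize in a prescribed way, he reduced the commutation relations to a linear system with nonlinear side conditions. He integrated the linear system and found the Gel'fand--Tsetlin matrix elements among its particular solutions. He did not determine all solutions of the side conditions, and he proposed the extension to other semisimple algebras as a problem.

Here the full nonlinear problem is solved. Let $\g$ be a complex simple Lie algebra of rank at least two, with Cartan matrix $a_{ij}=\alpha_j(h_i)$. We look for all solutions of
\begin{equation}\label{rel}
[X_i^+,X_j^-]=\delta_{ij}h_i,\quad [h_i,X_j^\pm]=\pm a_{ij}X_j^\pm,\quad
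(\ad X_i^\pm)^{1-a_{ij}}X_j^\pm=0\ \ (i\ne j)
\end{equation}
that have the form
\begin{equation}\label{ans}
X_i^+=\sum_{r\in I_i}e_r,\qquad X_i^-=\sum_{r\in I_i}f_r,\qquad
e_r=T_r\,g_r,\qquad f_r=\bar g_r\,T_r^{-1}.
\end{equation}
The nonempty sets $I_i$ partition $\{1,\dots,N\}$, and $T_r=\exp(-\partial/\partial x_r)$. The $h_i$ and the nonzero structural functions $g_r,\bar g_r$ are arbitrary meromorphic functions of $x_1,\dots,x_N$. We assume no factorization, no permutation symmetry and no condition on the Casimir operators.

One family of solutions is known for every $\g$. It comes from the Yangian representations of Gerasimov, Kharchev, Lebedev and Oblezin (GKLO) \cite{GKLO}. These were later related to affine Grassmannian slices and Coulomb branches \cite{KWWY,BFN,NW}, and were recently extended to elliptic quantum groups \cite{K}. All these works construct solutions. In the converse direction, the Gel'fand--Tsetlin basis of a finite-dimensional irreducible $A_n$-module is determined, up to scaling, by the positions of its nonzero matrix elements \cite{D,HL}. Also, Hartwig and Rosso \cite{HR} classified the polynomial solutions of one part of our equations, namely (\ref{cons}) below. We know of no earlier determination of all solutions of (\ref{rel}), (\ref{ans}).

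The answer is the Theorem of Section 4.1. In types $A$, $D$, $E$ every solution is a sum of commuting GKLO realizations. In the other types one must add restrictions of GKLO realizations of larger algebras. For $B_n$ and $G_2$, and only for them, there are further solutions, which we list explicitly.

Section 2 derives the equations and studies a pair of variables. Section 3 treats the conditions imposed by subdiagrams of rank two. Section 4 states and proves the general result and then returns to Leznov's linear system. Section 5 lists the remaining questions. Two calculations are placed in the Appendix.

\section{The equations and the case of two variables}

\subsection{Equations for the structural functions}

Let $\M$ be the field of meromorphic functions and let $\sigma_r$ be the shift $x_r\mapsto x_r+1$, so that $gT_r=T_r\sigma_r(g)$. Let $\M^r$ be the fixed field of $\sigma_r$. Elements of $C=\bigcap_r\M^r$ will be called \emph{constants}. Thus all parameters below may be periodic functions. A \emph{translation} replaces the coordinates $x_r$ by $x_r+c_r$ with $c_r\in C$. Every difference operator is uniquely a sum of \emph{components} $T^\nu g$, where $\nu\in\mathbb Z^N$ and $g\in\M$.

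Put $t_r=-f_re_r=-g_r\bar g_r$. Separating components, we see that the first two groups of relations (\ref{rel}) say
\begin{gather}
[e_r,f_s]=0\qquad(r\neq s),\label{off}\\
h_i=\sum_{r\in I_i}(t_r-\sigma_r^{-1}t_r)=\sum_j a_{ij}\sum_{s\in I_j}x_s+\mathrm{const}.\label{diag}
\end{gather}
Since $e_s=-f_s^{-1}t_s$, the Serre relations for $X^+$ then become
\begin{equation}\label{serre}
(\ad X_i^+)^{1-a_{ij}}\,t_s=0\qquad(s\in I_j,\ j\ne i).
\end{equation}
For the same reason (\ref{off}) is equivalent to
\begin{equation}\label{exch}
e_se_r=e_re_s\,\rho_{rs},\qquad \rho_{rs}=\sigma_r(t_s)/t_s .
\end{equation}
It also gives $f_rf_s=\rho_{rs}f_sf_r$. So there is an anti-automorphism fixing $\M$ and exchanging $e_r$ with $f_r$, and the Serre relations for $X^-$ follow from those for $X^+$. As $f_q$ commutes with $e_r$ and $e_s$ for $q\neq r,s$, equation (\ref{exch}) implies
\begin{equation}\label{cons}
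\rho_{rs}\rho_{sr}=1,\qquad \sigma_q\rho_{rs}=\rho_{rs}\quad(q\ne r,s).
\end{equation}
These are the consistency equations of a twisted generalized Weyl algebra \cite{FH}.

By (\ref{exch}), two realizations with the same $t_r$ differ by an automorphism of the algebra of difference operators that fixes $\M$. We call this a change of gauge. Conversely, suppose that $t_s=p_s(x_s)\prod_{r\ne s}\psi_{sr}(x_s,x_r)$ and that $\rho_{rs}\rho_{sr}=1$. Then
\begin{equation}\label{gauge}
g_s=\prod_{r<s}\psi_{sr},\qquad \bar g_s=-t_s/g_s
\end{equation}
satisfy (\ref{exch}). The unknowns are therefore the functions $t_r$.

We say that $r$ and $s$ \emph{interact} if $\rho_{rs}\ne1$. Operators belonging to different connected parts of the interaction graph commute, and (\ref{off})--(\ref{serre}) hold for each part separately. By (\ref{diag}) and the connectedness of the Dynkin diagram, each part meets every $I_i$. We call a realization \emph{indecomposable} if the graph is connected.

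\subsection{A pair of variables}

\begin{lemma}\label{rat}
Suppose that $t_s\in\M^r(x_r)$ and $t_r\in\M^s(x_s)$. Then there are $\phi_{rs},\phi_{sr}\in C(x,y)$, without zeros or poles on lines parallel to the axes, such that
\[
t_r/\phi_{rs}(x_r+\h,x_s)\in\M^s,\qquad t_s/\phi_{sr}(x_s+\h,x_r)\in\M^r .
\]
They are unique up to constant factors and satisfy
\begin{equation}\label{bin}
\phi_{rs}(x,y+\h)\,\phi_{sr}(y,x+\h)=\phi_{rs}(x,y-\h)\,\phi_{sr}(y,x-\h).
\end{equation}
\end{lemma}

\begin{proof}
The field $K=\M^r(x_r)$ is $\sigma_s$-stable and contains $x_s$ and $\rho=\rho_{rs}$. Since $\rho=1/\rho_{sr}\in\M^s(x_s)$, finitely many of the elements $x_s^a,\ \rho x_s^b$ are linearly dependent over $\M^s$. Their Casoratian vanishes, so they are dependent over $K\cap\M^s=(\M^r\cap\M^s)(x_r)$. Together with (\ref{cons}) this gives $\rho\in C(x_r,x_s)$.

Divide $t_s$ by its leading coefficient in $x_r$. Over an algebraic closure of $\M^r$, the quotient is the only rational solution of $\psi(x_r+1)=\rho\,\psi(x_r)$ with leading coefficient $1$. It is therefore fixed by all automorphisms of this closure over $C(x_s)$, and it lies in $C(x_r,x_s)$. Removing its factors in $x_s$ alone defines $\phi_{sr}$. Define $\phi_{rs}$ in the same way. Equation (\ref{bin}) is $\rho_{rs}\rho_{sr}=1$. It shows that the remaining factors in one variable are periodic rational functions, hence constant.
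\end{proof}

Let $k_{rs}$ be the degree of $t_r$ in $x_s$. The degree of a rational function always means the degree of the numerator minus that of the denominator. The next lemma uses the decomposition into orbits of divisors, as in \cite{HR}.

\begin{lemma}\label{lines}
Consider an orbit of irreducible plane curves over $\overline C$ under the shifts by $(\h\mathbb Z)^2$. Let $n$ and $n'$ be the numbers of zeros minus poles of $\phi_{rs}(x,y)$ and $\phi_{sr}(y,x)$ in this orbit. If the curves are lines $x-\lambda y=c$, then $n'=\lambda n$. Otherwise $n=n'=0$.
\end{lemma}

\begin{proof}
Let $\ell$ be a function on the orbit that increases by $pa+qb$ under the shift by $(a,b)$. Summing $\ell$ over the divisors of both sides of (\ref{bin}) gives $qn+pn'=0$. For lines take $\ell=c$, so that $(p,q)=(1,-\lambda)$. A curve that is not a line has trivial stabilizer, and then $p$ and $q$ are arbitrary.
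\end{proof}

Hence an orbit that carries zeros but no poles consists of lines with positive rational \emph{slope} $\lambda$. In particular, if both functions are polynomials, then
\begin{equation}\label{poly}
\phi_{rs}\propto\prod_{a=1}^{k_{rs}}(x-\lambda_ay-c_a),\qquad \lambda_a>0,\qquad \sum_a\lambda_a=k_{sr}.
\end{equation}
Put
\[
[w]_k=\prod_{b=1}^k\Bigl(w+\frac{k+1-2b}{2k}\Bigr),\qquad\text{so that}\qquad
\frac{[w-\frac1{2k}]_k}{[w+\frac1{2k}]_k}=\frac{w-\h}{w+\h}.
\]
If $k_{rs}=1$ and $k_{sr}=k$ in (\ref{poly}), then (\ref{bin}) has the unique solution
\begin{equation}\label{bond}
\phi_{rs}\propto x-ky-c,\qquad \phi_{sr}\propto\bigl[y-(x-c)/k\bigr]_k .
\end{equation}
We call (\ref{bond}) a \emph{bond} of multiplicity $k$.

\section{The $A_2$, $B_2$ and $G_2$ cases}

Let $r\in I_i$ and $s\in I_j$ with $i\ne j$. We have $(\ad e_r)^nt=(-e_r)^n(\sigma_r-1)^nt$ for $t\in\M$. So the component of (\ref{serre}) containing only $T_r$ says that $t_s\in\M^r[x_r]$ and $k_{sr}\le-a_{ij}$. One of the numbers $-a_{ij},-a_{ji}$ is at most $1$. Thus $r$ and $s$ either do not interact, or are joined by a bond whose multiplicity is at most that of the edge $ij$. By (\ref{diag}), every $r\in I_i$ is bonded to some $s\in I_j$ for each neighbour $j$ of $i$.

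It remains to study two variables of the same set $I_i$. Call the node $i$ \emph{ordinary} if $a_{ij}=-1$ for some $j$, and \emph{special} otherwise. The only special nodes are the short simple roots of $B_n$ $(n\ge2)$ and of $G_2$.

\subsection{Ordinary nodes}

\begin{lemma}\label{rows}
If $i$ is ordinary, then $I_i$ is a disjoint union of \emph{rows} with the following properties. Variables of different rows do not interact. Within a row,
\[
\phi_{rq}\propto\frac1{(x_r-x_q-c)^2-\q}.
\]
If $a_{ij}=-1$ and $s\in I_j$, then the elements of $I_i$ bonded to $s$ form one row.
\end{lemma}

\begin{proof}
Let $a_{ij}=-1$, $s\in I_j$ and $t=t_s$. Let $r,q\in I_i$, with $r$ bonded to $s$. The component $T_rT_q$ of (\ref{serre}) is
\begin{equation}\label{two}
\rho_{rq}\,(t-2\sigma_rt+\sigma_r\sigma_qt)+(t-2\sigma_qt+\sigma_r\sigma_qt)=0 .
\end{equation}
The function $t$ depends on $x_r$ through a factor $\ell_r=x_r-\lambda_rx_s-c_r$. If $q$ is not bonded to $s$, then (\ref{two}) gives $\rho_{rq}=1$. If it is, then (\ref{two}) gives $\rho_{rq}=(v-1)/(v+1)$ with $v=\ell_r-\ell_q$. Now $\lambda_r=\lambda_q$ by (\ref{cons}), and this $\rho_{rq}$ corresponds to the stated $\phi_{rq}$. So the elements bonded to $s$ are $r$ and the elements of $I_i$ interacting with $r$. All the assertions follow.
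\end{proof}

\subsection{The short root of $B_n$ and $G_2$}

Let $i$ be special, let $j$ be its neighbour, and put $m=-a_{ij}\in\{2,3\}$. Since $a_{ji}=-1$, every $r\in I_i$ is bonded to exactly one row $\beta(r)\subset I_j$. Denote two elements of $I_i$ by $1$ and $2$, and fix $s\in\beta(1)$. For $r$ bonded to $s$ write
\[
\phi_{sr}=[x_s-z_r]_{k_r},\qquad z_r=\frac{x_r-c_r}{k_r},\qquad \eta_r=\frac1{2k_r}.
\]
If $\beta(2)=\beta(1)$, put $u=z_1-z_2$.

\begin{lemma}\label{form}
The functions $\phi_{12}$ and $\phi_{21}$ exist. If $\beta(1)\ne\beta(2)$, they are polynomials. If $\beta(1)=\beta(2)$, then the vanishing of the component $T_1^mT_2$ of {\rm(\ref{serre})} is equivalent to
\begin{equation}\label{AB}
\phi_{21}=\frac{A}{u^2-\eta_1^2}+B,
\end{equation}
where $A$ does not depend on $x_1$ and $B$ is a polynomial in $x_1$ of degree less than $m-k_1$.
\end{lemma}

\begin{proof}
Put $t=t_s$, $n=m+1$ and $p_l=\sigma_1^lt_2$ for $l\in\mathbb Z$. Choose $S_l\in\M$ with $S_{l+1}-S_l=p_l$. By (\ref{exch}), $e_1^{m-l}e_2e_1^l=e_1^me_2\,p_l/p_0$. In $(\ad X)^nt=\sum_a(-1)^a\binom naX^{n-a}tX^a$, the component $T_1^mT_2$ is therefore $e_1^me_2\,p_0^{-1}$ times
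\[
\sum_{a=0}^n(-1)^a\binom na\Bigl((S_n-S_a)\sigma_1^at+(S_a-S_0)\sigma_1^{a-1}\sigma_2t\Bigr)
=\sum_{a=0}^n(-1)^a\binom naS_aD_a .
\]
Here $D_a=\sigma_1^{a-1}(\sigma_2t-\sigma_1t)$, and we used $(\sigma_1-1)^nt=0$. Applying powers of $\sigma_1$, we see that the component vanishes if and only if $S_aD_a$ is a polynomial in $a\in\mathbb Z$ of degree at most $m$. The ratios $p_l/p_0$ are $\sigma_s$-invariant, so the same is then true with $\sigma_st$ in place of $t$.

For $r$ bonded to $s$ we have $\sigma_rt=t\,(1-1/w_r)$, where $w_r=x_s+1-\eta_r-z_r$. Put $\pi(a)=\prod_{b=1}^{k_1-1}(k_1w_1+1-b-a)$. Up to a factor independent of $a$,
\[
D_a=\pi(a)\ \text{ if }\beta(2)\ne\beta(1),\qquad
D_a=\pi(a)\,(u-\eta_1-\eta_2+2\eta_1a)\ \text{ if }\beta(2)=\beta(1).
\]
Replacing $t$ by $\sigma_st$ replaces $\pi(a)$ by the coprime polynomial $\pi(a-k_1)$. In the first case $S_a$ is thus a polynomial, and $t_2\in\M^1[x_1]$. In the second case
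\[
S_a=\frac{A'}{u-\eta_1-\eta_2+2\eta_1a}+(\text{a polynomial in $a$ of degree at most }m-k_1),
\]
and this form is also sufficient. Equivalently,
\[
p_a=\frac{A}{(u-\eta_2+2\eta_1a)^2-\eta_1^2}+B(a),\qquad \deg B<m-k_1 .
\]
Partial fractions are unique and $\sigma_1p_a=p_{a+1}$. Hence $A\in\M^1$ and $B(a)=\sigma_1^aB(0)$. The same argument applies with $1$ and $2$ exchanged. Now Lemma \ref{rat} applies, and its half shift of $x_2$ gives (\ref{AB}).
\end{proof}

We also need the following bound, which is proved in the Appendix.

\begin{lemma}\label{path}
Denote an element of $I_j$ by $0$ and some distinct elements of $I_i$ by $1,\dots,p$. Suppose that $k_{ab}\ge0$ for $0\le a<b\le p$. Put $\nu_0=1$ and $\nu_b=\sum_{a<b}k_{ab}\nu_a$. Then $\nu_1+\dots+\nu_p\le m$.
\end{lemma}

Introduce the functions
\begin{gather}
\varphi_r(u)=1-\frac{\gamma k_r}{u^2-\eta_r^2},\label{phi}\\
\chi(a,b)=\frac{(a-2b)\bigl((2a-b)^2-\q\bigr)}{(a-b)^2-\q}=5a-2b+\frac{a-a^3}{(a-b)^2-\q}.\label{chi}
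\end{gather}

\begin{lemma}\label{pairs}
Suppose that $\beta(1)=\beta(2)$ and that $1$ and $2$ interact. Up to constant factors, the pair has one of three types.
\begin{itemize}
\item[\rm(GT)] $k_1=k_2$ and $\phi_{12}=\phi_{21}=1/(u^2-\eta_1^2)$.
\item[\rm(R)] $\phi_{12}=\varphi_2(u)$ and $\phi_{21}=\varphi_1(u)$. Here either $k_1=k_2=1$ and $\gamma\ne0$, or $m=3$, $\{k_1,k_2\}=\{1,2\}$ and $\gamma=\frac34$.
\item[\rm(S)] $m=3$, $k_1=k_2=1$ and, after a common translation of $z_1,z_2,x_s$, we have $\phi_{12}=\chi(z_1,z_2)$ and $\phi_{21}=\chi(z_2,z_1)$.
\end{itemize}
All three types satisfy {\rm(\ref{bin})}.
\end{lemma}

\begin{proof}
Put $N_{21}=(u^2-\eta_1^2)\phi_{21}$ and $N_{12}=(u^2-\eta_2^2)\phi_{12}$. By (\ref{AB}) and Lemma \ref{lines}, these are products of factors $z_1-\lambda z_2-c$ with $\lambda>0$. If a slope $\lambda\ne1$ occurs $n$ times in $N_{12}$, it occurs $\lambda nk_1/k_2$ times in $N_{21}$. By (\ref{AB}) and Lemma \ref{path},
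\begin{equation}\label{ineq}
\text{either}\quad k_{12}=-2,\qquad\text{or}\quad k_{12}\ge0\ \text{ and }\ k_1(1+k_{12})+k_2\le m .
\end{equation}
The same holds with $1$ and $2$ exchanged. So both polynomials $N$ have degree at most $3$, and degree $3$ requires $m=3$ and $k_1=k_2=1$.

\emph{Suppose that some slope differs from $1$.} If both functions $\phi$ were polynomials, (\ref{ineq}) would give $k_{12}=k_{21}=k_1=k_2=1$, and the slope would be $1$. So we may assume $A\ne0$ in (\ref{AB}). Then $N_{21}$ takes the same nonzero value at $z_1=z_2+\eta_1$ and at $z_1=z_2-\eta_1$. Comparing the two highest coefficients in $z_2$ gives
\[
\sum\frac1{1-\lambda}=0,
\]
where the sum runs over the factors with $\lambda\ne1$. Hence slopes occur on both sides of $1$. Two different slopes cannot both occur exactly once in each polynomial $N$. So one of these polynomials has degree $3$, and $k_1=k_2=1$.

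A slope greater than $1$ now needs at least one factor of $N_{12}$ and two of $N_{21}$. A slope less than $1$ needs at least two and one. This exhausts both polynomials, and the slopes are $2$ and $\h$. Equation (\ref{bin}) holds for each slope separately, so each gives a double bond:
\[
N_{12}\propto(z_1-2z_2-c)\bigl[z_1-\tfrac{z_2-c'}2\bigr]_2,\qquad
N_{21}\propto(z_2-2z_1-c')\bigl[z_2-\tfrac{z_1-c}2\bigr]_2 .
\]
A common translation makes $c'=0$. The values of $N_{12}$ at $z_2=z_1\pm\h$ then differ by a nonzero multiple of $cz_1$. So $c=0$, which is type (S).

\emph{Suppose that all slopes equal $1$.} Both functions depend only on $u$, and (\ref{bin}) reads
\[
\frac{\phi_{12}(u+\eta_2)}{\phi_{12}(u-\eta_2)}=\frac{\phi_{21}(u+\eta_1)}{\phi_{21}(u-\eta_1)} .
\]
In particular $k_{12}\eta_2=k_{21}\eta_1$. Let $k_1<k_2$. Then (\ref{ineq}) forces $(k_1,k_2)=(1,2)$, $m=3$ and $k_{12}=k_{21}=0$. The equation becomes $\phi_{12}(u)\propto\phi_{21}(u+\q)\phi_{21}(u-\q)$, with $\phi_{21}\propto\varphi_1$ for some $\gamma\neq0$. Regularity of $\phi_{12}$ at $u=\frac34$ requires $\varphi_1(1)=0$, that is, $\gamma=\frac34$. The product is then $(u^2-\frac{25}{16})/(u^2-\frac1{16})=\varphi_2$.

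If $k_1=k_2$, the equation says $\phi_{12}\propto\phi_{21}$. Degrees $-2$ and $0$ give (GT) and (R). It remains to exclude degree $1$. In that case $m=3$, $k_1=k_2=1$ and $\rho_{12}=1+1/u+O(u^{-2})$. The map $D=[\,\cdot\,,e_1+e_2]$ lowers by one the total degree of the rational coefficient of a word in $e_1,e_2$. On leading terms all symbols commute, and $D$ acts as the derivation
\[
Dz_r=e_r,\qquad De_2=-De_1=e_1e_2/u .
\]
It kills $e_1e_2/u$. Therefore $D^4\bigl((x_s-z_1)(x_s-z_2)\bigr)=-6(e_1e_2/u)^2\ne0$, contrary to (\ref{serre}).
\end{proof}

\section{General case of an arbitrary simple algebra}

\subsection{The final result}

All $t_r$ turn out to be rational over $C$. We describe them by the functions $\tau_r$ obtained from $t_r$ on replacing $x_r$ by $x_r-\h$. Let $\Delta_r$ be the difference of the values at $x_r+\h$ and $x_r-\h$. The left side of (\ref{diag}) is then $\sum_{r\in I_i}\Delta_r\tau_r$.

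Let $\tilde\g$ be either $\g$ itself or a larger algebra from the table
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\g&B_n&C_n&F_4&G_2&G_2&B_n&G_2\\ \hline
\tilde\g&D_{n+1}&A_{2n-1}&E_6&D_4&B_3&A_{2n}&A_6
\end{array}
\end{equation}
These are the embeddings that preserve a principal $\mathfrak{sl}_2$ \cite{Dy}, although we shall not use this fact. Each node $\alpha$ of $\tilde\g$ lies over a node $i$ of $\g$, written $\alpha\to i$.
\begin{itemize}
\item In the first four columns the fibres are the orbits of the diagram symmetry. The nontrivial orbits lie over the short roots.
\item For $B_3$ the two end nodes lie over the short root.
\item For $A_{2n}$ the fibres are the symmetric pairs. The middle pair lies over the short root.
\item For $A_6$ the nodes $1,3,4,6$ lie over the short root.
\end{itemize}
Put $\kappa_\alpha=2$ for the two middle nodes in the last two columns, and $\kappa_\alpha=1$ in all other cases. The Cartan matrix $\tilde a$ of $\tilde\g$ satisfies
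\begin{equation}\label{star}
\sum_{\alpha\to i}\kappa_\alpha\tilde a_{\alpha\beta}=a_{ij}\qquad\text{whenever }\beta\to j .
\end{equation}

\medskip\noindent{\bf Family I.} Attach to each node $\alpha$ a set of $d_\alpha\ge1$ variables, also denoted by $\alpha$, and a monic polynomial $P_\alpha$ of degree $\sum_\beta d_\beta\tilde a_{\beta\alpha}\ge0$. Put $I_i=\bigcup_{\alpha\to i}\alpha$ and, for $r\in\alpha$,
\begin{equation}\label{I}
\tau_r=\kappa_\alpha P_\alpha(x_r)\,
\frac{\prod_{\beta}\prod_{s\in\beta}\bigl[x_r-(\tilde a_{\alpha\beta}/\tilde a_{\beta\alpha})\,x_s\bigr]_{-\tilde a_{\beta\alpha}}}
{\prod_{q\in\alpha,\ q\ne r}\bigl((x_r-x_q)^2-\q\bigr)},
\end{equation}
where $\beta$ runs over the neighbours of $\alpha$.

\medskip\noindent{\bf Family II.} Start from (\ref{I}) for $B_n\subset D_{n+1}$, $G_2\subset D_4$ or $G_2\subset B_3$. Take at least two nodes over the short root that have $d_\alpha=1$ and equal $P_\alpha$. Let $J$ be the set of their variables. Put $k_r=2$ for the short node of $\tilde\g=B_3$ and $k_r=1$ otherwise. Make the replacement
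\begin{equation}\label{II}
\tau_r\ \longmapsto\ \tau_r\prod_{q\in J,\ q\ne r}\varphi_q\Bigl(\frac{x_r}{k_r}-\frac{x_q}{k_q}\Bigr)\qquad(r\in J),
\end{equation}
with $\varphi_q$ from (\ref{phi}). Here $\gamma=\frac34$ for $G_2\subset B_3$, and $\gamma\neq0$ is arbitrary in the other cases.

\medskip\noindent{\bf Family III.} This is a single realization of $G_2$. It has variables $x_1,x_2$ for the short root and $x_3$ for the long root:
\begin{equation}\label{III}
\begin{gathered}
\tau_1=\tfrac13(x_1-x_3)\chi(x_1,x_2),\qquad \tau_2=\tfrac13(x_2-x_3)\chi(x_2,x_1),\\
\tau_3=(x_3-x_1)(x_3-x_2).
\end{gathered}
\end{equation}

\begin{theorem}
Let $\g$ be simple of rank at least two. Every member of Families I--III defines, through {\rm(\ref{gauge})}, a solution of {\rm(\ref{rel}), (\ref{ans})}. Conversely, up to gauge, translation and numbering of the variables, every solution is a sum of mutually commuting realizations from these families in disjoint sets of variables.
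\end{theorem}

For $\tilde\g=\g$, Family I is the restriction to $\g$ of \cite[Theorem 3.1(i)]{GKLO}, written in rescaled variables. The factors in (\ref{II}) are those of the rational Ruijsenaars operator \cite{R} and, for unequal $k_r$, of its deformation \cite{C,SV}. The passage from $D_{n+1}$ to $B_n$ and from $D_4$ to $G_2$ by merging end nodes is known for Coulomb branches \cite{HZ,BHM}. We have not met (\ref{III}) in the literature.

\begin{corollary}
Let $\g=A_n$ with $n\ge2$, and let $|I_i|=i$, as in \cite{L1}. Then the Gel'fand--Tsetlin formulae, with an arbitrary top row, are the only solution up to gauge and translation.
\end{corollary}

Indeed, $|I_1|=1$ makes the realization indecomposable. In (\ref{I}) we then have $P_i=1$ for $i<n$, and the $n+1$ zeros of $P_n$ form the top row. So the factorization assumed in \cite{L1} follows from the selection rules.

In Sections 4.2 and 4.3 the realization is assumed to be indecomposable.

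\subsection{Solution of the diagonal equation}

\emph{Factors in one variable.} By Section 3,
\[
t_r=p_r\prod_{s\ne r}\phi_{rs}(x_r+\h,x_s),
\]
where $p_r$ is fixed by all $\sigma_s$ with $s\neq r$. All terms of (\ref{diag}) with index different from $r$ lie in $\M^r(x_r)$. Hence so do $t_r-\sigma_r^{-1}t_r$ and its image under $\sigma_s$. Take $s$ bonded to $r$. These two linear combinations of $p_r$ and $\sigma_r^{-1}p_r$ are independent, because $\rho_{sr}$ depends on $x_r$. So $p_r\in\M^r(x_r)$, and therefore $p_r\in C(x_r)$.

Moreover, $p_r$ is a polynomial. Otherwise it has a pole $c$ such that $c+1$ is not a pole. Then $\sigma_r^{-1}t_r$ is the only term of (\ref{diag}) that is singular at $x_r=c+1$.

\medskip\emph{Cancellation of poles.} Call two variables \emph{linked} if their functions $\phi$ have poles. Linked pairs are those of Lemma \ref{pairs} and those within a row. We count the latter as type (GT), with $k_r=1$ and $z_r=x_r-c_r$.

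For a linked pair $1,2$, normalize $\phi_{12},\phi_{21}$ as in Lemma \ref{pairs}. Write $\tau_1=k_1^2U_1(z_1)\phi_{12}$ and $\tau_2=k_2^2U_2(z_2)\phi_{21}$, where $U_1,U_2$ also depend on the variables other than $x_1,x_2$. On the hyperplane $z_1-\eta_1=z_2+\eta_2$ only two terms of (\ref{diag}) are singular, namely $\tau_1$ at $x_1-\h$ and $\tau_2$ at $x_2+\h$. In each of the three types their residues cancel precisely when
\begin{equation}\label{UU}
U_1(z)=U_2(z).
\end{equation}
Thus, for any third variable $q$, the functions $\phi_{1q}$ and $\phi_{2q}$ are proportional as functions of $(z,x_q)$. The three types have the distinct degrees $-2,0,1$. It follows that the variables fall into \emph{clusters} of mutually linked ones, and that all pairs in a cluster have the same type and the same $\gamma$. We count a single variable as a cluster of type (GT). Within a cluster,
\begin{equation}\label{cl}
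\tau_r=k_r^2\,Q(z_r)\prod_{q\ne r}\phi_{rq},
\end{equation}
where the product runs over the cluster and $Q$ is one polynomial in $z$ and the outside variables. By (\ref{poly}), its leading coefficient in $z$ is a constant.

\medskip\emph{Summation.} The sum over a cluster is computed by the usual residue argument. For type (GT) we may rescale $z$ so that $z_r=x_r$ after a translation. Summing residues at $z=z_r\pm\eta_r$ shows that $\sum_r\Delta_r\tau_r$ is the coefficient of $z^{-1}$ at infinity in
\begin{equation}\label{res}
\frac{Q(z)}{\prod_r\bigl((z-x_r)^2-\q\bigr)}\quad\text{for (GT)},\qquad
-\frac1\gamma\,Q(z)\prod_r\varphi_r(z-z_r)\quad\text{for (R)}.
\end{equation}
In the second case $\prod_r\varphi_r=1-\gamma\sum_rk_r(z^{-2}+2z_rz^{-3})+O(z^{-4})$.

\medskip\emph{Type} (S). Let $1,2$ be such a pair, bonded to $s$, and let $q$ be another element of $I_i$. Neither $(1,q)$ nor $(2,q)$ has type (GT), so Lemma \ref{path} applies to $s,1,2,q$. It gives $\nu_1=1$, $\nu_2=2$ and hence $k_{sq}=k_{1q}=k_{2q}=0$. Then $\beta(q)\ne\beta(1)$, and by Lemma \ref{form} the variable $q$ interacts with neither $1$ nor $2$. Indecomposability gives $I_i=\{1,2\}$ and $I_j=\beta(1)$.

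In $x_1$, the term $\Delta_1\tau_1$ has degree $\deg Q$, while $\Delta_2\tau_2$ has degree at most $1$. So $\deg Q=1$. Therefore $I_j$ consists of one variable $x_3$, and $Q=c\,(z-x_3)$. The second form of (\ref{chi}) and the first formula in (\ref{res}) give
\begin{equation}\label{Ssum}
\begin{aligned}
\Delta_1\tau_1+\Delta_2\tau_2&=c\,\bigl(8(x_1+x_2)-10x_3\bigr)-c\,\bigl(2(x_1+x_2)-x_3\bigr)\\
&=3c\,\bigl(2(x_1+x_2)-3x_3\bigr).
\end{aligned}
\end{equation}
Now (\ref{diag}) forces $c=\frac13$ and $\tau_3=(x_3-x_1)(x_3-x_2)$. This is Family III. From now on we assume that type (S) is absent.

\medskip\emph{Degrees.} Let $n$ be the degree of $\tau_r$ in $x_r$, where $r\in I_i$. We claim that $n\le2$. Choose $s\notin I_i$ bonded to $r$, and differentiate (\ref{diag}) with respect to $x_s$. If $n\ge3$, the term with index $r$ has degree $n-2>0$ in $x_r$, by (\ref{poly}). If another $\tau_q$ with $q\in I_i$ depends on both $x_r$ and $x_s$, then $q$ is linked to $r$, by Lemmas \ref{rows} and \ref{pairs}. So all other terms have degree at most $0$ in $x_r$. This is impossible, since the sum is constant.

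\medskip\emph{Blocks.} A \emph{block} is a cluster of type (GT), or one variable of a cluster of type (R). For a block $\alpha$, let $\kappa_\alpha$ be the coefficient of $x_r^2$ in the expansion of $\tau_r$ at $x_r=\infty$, where $r\in\alpha$. This is a constant, which at this stage may be zero. Put $\tilde a_{\alpha\alpha}=2$, and $\tilde a_{\alpha\beta}=-k_{sr}$ for $r\in\alpha$ and $s\in\beta\ne\alpha$. By (\ref{UU}) and (\ref{poly}), these numbers do not depend on the choice of $r$ and $s$.

By (\ref{poly}), the sum of the zeros of $Q$ in the variable $x_r$ is $\sum_sk_{sr}x_s+\mathrm{const}$, where $s$ runs over the outside variables. Since $n\le2$, both formulae (\ref{res}) give
\begin{equation}\label{sum}
\sum_{r\in\text{cluster}}\Delta_r\tau_r=\sum_{\alpha\subset\text{cluster}}\kappa_\alpha\sum_\beta\tilde a_{\alpha\beta}\sum_{s\in\beta}x_s+\mathrm{const}.
\end{equation}
Thus (\ref{diag}) reduces to the numerical condition (\ref{star}), where $\alpha\to i$ now means $\alpha\subset I_i$.

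\subsection{The diagram of blocks}

Join two blocks when $\tilde a_{\alpha\beta}\ne0$. The resulting diagram is connected, because the members of a cluster of type (R) have a common neighbour. Blocks over an ordinary node are not joined to each other, so (\ref{star}) with $j=i$ gives $\kappa_\alpha=1$ for them.

Consider a connected component of the blocks over a special node. Choose one variable from each block. Order them so that each after the first is joined to an earlier one, and let $0\in I_j$ be bonded to the first. In Lemma \ref{path} all $\nu_b$ are then positive, so there are at most three blocks. If there are three, then all $\nu_b=1$ for every such order, and the component is $A_3$. If there are two, both off-diagonal entries of $\tilde a$ lie in $\{-1,-2\}$.

Equation (\ref{star}) with $j=i$ has no solution when both entries equal $-2$. For the remaining components it gives
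\[
A_1:\ \kappa=1;\qquad A_2:\ \kappa=(2,2);\qquad B_2:\ \kappa=(3,4);\qquad A_3:\ \kappa=(3,4,3).
\]
So all $\kappa_\alpha$ are positive. Equation (\ref{star}) for the neighbour $j$ then gives $\kappa_\alpha\le m\le3$. Only $A_1$ and $A_2$ survive. The two blocks of an $A_2$ component are bonded to different rows, by Lemma \ref{pairs}.

If $a_{ij}=-1$, then every block over $j$ has exactly one neighbour over $i$. The Dynkin diagram is a tree. Hence the blocks over its long part form disjoint copies of that part. The same holds for its short part, apart from the $A_2$ edges just found. In the simply laced case it follows that $\tilde a=a$.

Otherwise let $ij$ be the multiple edge, with $i$ short. Each short copy is attached to exactly one long copy. At each block $\beta$ over $j$ we have
\[
\sum_{\alpha\to i}\kappa_\alpha|\tilde a_{\alpha\beta}|=|a_{ij}| .
\]
If there is no $A_2$ component, there is one long copy, and the multiplicities $|\tilde a_{\alpha\beta}|$ form a partition of $2$ or $3$. The trivial partition gives $\g$. The partition $1+1$ gives $D_{n+1}$, $A_{2n-1}$ or $E_6$. The partitions $1+1+1$ and $2+1$ give $D_4$ and $B_3$.

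An $A_2$ component contributes $2$ to the sums at two different blocks $\beta$. For $B_n$ this completes both sums and gives $A_{2n}$. For $G_2$ each of the two blocks needs one more simple bond, which gives $A_6$. We have obtained exactly the table (\ref{table}), with the stated $\kappa_\alpha$.

Translate the variables within each block so that its denominators are those of (\ref{I}). By (\ref{UU}), all bonds (\ref{bond}) between two given blocks now have the same constant $c$. The diagram is a tree, so translations of whole blocks remove these constants. Since $\tau_r\sim\kappa_\alpha x_r^2$ with $\kappa_\alpha\neq0$, the polynomial $P_\alpha$ is monic and has the stated degree. If there is no cluster of type (R), we obtain Family I.

The members of a cluster of type (R) lie over the special node and share the polynomial $Q$. They therefore have the same neighbours. This is possible only for $D_{n+1}$, $D_4$ and $B_3$. In the first two cases the common $Q$ means equal $P_\alpha$. For $B_3$ the degree conditions force $d=(1,2,1)$ and $P_\alpha=1$ at both ends. We obtain Family II. This proves that the list is complete.

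\subsection{Verification of the solutions}

All pair factors in Families I--III satisfy (\ref{bin}), so (\ref{gauge}) solves (\ref{off}). Equation (\ref{diag}) follows from (\ref{sum}) and (\ref{star}). For Family III it follows from (\ref{Ssum}) and $\Delta_3\tau_3=2x_3-x_1-x_2$. It remains to check (\ref{serre}).

Let $E$ be the sum of the $e_r$ over a block. By (\ref{two}), $(\ad E)^2$ kills $\prod_r(w-x_r)$ whenever $w$ does not depend on the variables of the block. By the Leibniz rule, $(\ad E)^{k+1}$ kills a product of $k$ such functions. This proves (\ref{serre}) for Family I with $\tilde\g=\g$.

The other members of Family I are obtained from these by substituting
\[
X_i^+=\sum_{\alpha\to i}X_\alpha^+,\qquad X_i^-=\sum_{\alpha\to i}\kappa_\alpha X_\alpha^- .
\]
These elements of $\tilde\g$ satisfy the first two groups of relations (\ref{rel}) by (\ref{star}). They satisfy the Serre relations by $\mathfrak{sl}_2$-theory, since $\tilde\g$ is finite-dimensional.

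The factors (\ref{II}) affect (\ref{serre}) only when $i$ is the special node and $j$ is its neighbour. In Family III the other Serre relation holds because $\tau_1,\tau_2$ are linear in $x_3$. The one remaining relation is checked in the Appendix, which completes the proof of the Theorem.

\subsection{General solution of the linear system}

For $A_n$, expansion of (\ref{diag}) in the variables of the preceding row gives the linear system of \cite{L1}. Its homogeneous part is
\begin{equation}\label{lin}
\sum_{r=1}^nD_r\bigl(x_r^kX^r\bigr)=0,\qquad k=0,\dots,n-1 .
\end{equation}
Here $D_r=\Delta_r$ acts on functions on a lattice $\xi+(\h\mathbb Z)^n$ with $\xi_r-\xi_s\notin\h\mathbb Z$ for $r\neq s$. In the continuous limit, $D_r=\partial/\partial x_r$ acts on holomorphic functions on a product of disjoint discs.

The following formula is Leznov's. For general $n$, he checks in the continuous case that it gives solutions, and states that it gives all of them. We add a proof of completeness. Its first substitution is taken from \cite{L2}.

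\begin{proposition}
Every solution of {\rm(\ref{lin})} has the form
\[
X^r=\Bigl(\prod_{s\ne r}D_s\Bigr)\frac{\Theta}{\prod_{s\ne r}(x_r-x_s)},\qquad D_1\cdots D_n\Theta=0 .
\]
\end{proposition}

\begin{proof}
Each $D_r$ has a right inverse $J_r$ acting on $x_r$ alone. So we may write $X^r=(\prod_{s\ne r}D_s)Y^r$. The system says that $D_1\cdots D_n$ kills $\Theta_k=\sum_rx_r^kY^r$. Hence $\Theta_k=\sum_s\Theta_k^s$, where the function $\Theta_k^s=(1-J_sD_s)\prod_{r<s}(J_rD_r)\,\Theta_k$ is killed by $D_s$.

For each $s$ solve the Vandermonde system $\sum_{r\ne s}x_r^kV^{rs}=\Theta_k^s$, $0\le k\le n-2$. Its matrix does not contain $x_s$, so $D_sV^{rs}=0$. Subtracting $\sum_{s\ne r}V^{rs}$ from $Y^r$ leaves $X^r$ unchanged and makes $\Theta_k=0$ for $k\le n-2$. Then $Y^r=\Theta_{n-1}/\prod_{s\ne r}(x_r-x_s)$.
\end{proof}

The linear system thus admits arbitrary functions of $n-1$ variables. By the Corollary, the remaining relations reduce this freedom to the coefficients of one polynomial.

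\section{Outlook}

In rank at least two, the selection rules force rationality, factorization into pair terms and permutation symmetry within each block. For each $N$ they leave finitely many families, each with finitely many parameters.

The algebra $A_1$ is not covered, since it has no Serre relation. Its list must be longer. By (\ref{res}) it contains clusters of type (R) with any number of variables, and it contains the restriction of every realization above to a principal $\mathfrak{sl}_2$. We have also not determined which realizations have scalar Casimir operators, or which become equivalent under transformations more general than gauge and translation. Finally, the same ansatz makes sense for quantum algebras \cite{L2}, and it is natural to ask whether (\ref{III}) has a $q$-analogue.

\section{Appendix}

\subsection{Proof of Lemma \ref{path}}

Order Laurent monomials lexicographically, with $x_p\gg\dots\gg x_0\gg1$. Let $o(1)$ denote a rational function that is zero or has leading monomial less than $1$. For a nonzero rational function $G$ we have $\sigma_bG/G=1+(n+o(1))/x_b$, where $n$ is the exponent of $x_b$ in its leading monomial. Also
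\[
\rho_{ba}=1+\frac{k_{ab}+o(1)}{x_b}\quad(a<b),\qquad
\rho_{ba}=\rho_{ab}^{-1}=1+\frac{o(1)}{x_b}\quad(a>b).
\]
Let $e^\mu$ be a word containing $e_a$ exactly $\mu_a$ times. Reordering it multiplies it by $1+o(1)$. Put $x^{-\mu}=\prod_{b\ge1}x_b^{-\mu_b}$, and let $w=e^\mu x^{-\mu}(c+o(1))$. For $b\ge1$, equation (\ref{exch}) gives
\[
[w,e_b]=e^{\mu'}x^{-\mu'}\bigl(c\,n_b(\mu)+o(1)\bigr),\qquad
n_b(\mu)=\sum_{a<b}k_{ab}\mu_a-\mu_b ,
\]
where $\mu'$ is $\mu$ with $\mu_b$ increased by one.

Start from $w=e_0$, for which $c=1$ and all $n_b\ge0$. A commutator with $e_b$ lowers $n_b$ by one and lowers no other $n_a$. A zero factor therefore occurs before any negative one, and every iterated commutator has $c\ge0$. Taking $e_1$ exactly $\nu_1$ times, then $e_2$ exactly $\nu_2$ times, and so on, gives $c=\prod_b\nu_b!>0$. Hence the component $T^\nu$ of $(\ad X_i^+)^{\nu_1+\dots+\nu_p}e_0$ is nonzero. The Serre relation gives $\nu_1+\dots+\nu_p\le m$. \qed

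\subsection{The Serre relation in Families II and III}

Let $i$ be special and let $s\in I_j$ for its neighbour $j$. We must show that $Z=(\ad X_i^+)^{m+1}t_s$ vanishes. The case $G_2\subset D_4$ with $|J|=2$ is the restriction to $G_2\subset B_3$ of the case $B_3\subset D_4$. So we may assume that $I_i$ is a single cluster.

\medskip\emph{Two variables.} The components $T_r^{m+1}$ of $Z$ vanish because $k_r\le m$. The components $T_1^mT_2$ and $T_1T_2^m$ vanish by Lemma \ref{form}, since (\ref{phi}) and (\ref{chi}) have the form (\ref{AB}). This settles $m=2$.

Let $m=3$, and number the variables so that $k_1=1$. Then $Z=e_2^2e_1^2\,G$, where $G$ is rational and has no poles on the hyperplanes $x_1-x_s=\mathrm{const}$. Put $W=(\ad X_i^+)^4e_s=-f_s^{-1}Z$. We already know that $[X_i^-,e_s]=0$ and $[h_i,e_s]=-3e_s$. The $\mathfrak{sl}_2$ relations then give $[X_i^-,W]=0$. As $W$ has only one component, $[f_1,W]=0$. Now
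\[
W=e_s\,e_2^2\,f_1^{-2}\,F,\qquad F=\frac{G\;t_1\,\sigma_1(t_1)}{\sigma_1^2\sigma_2^2(t_s)} ,
\]
so $F$ does not depend on $x_1$. Suppose $G\ne0$. On the hyperplanes $x_1-x_s=\mathrm{const}$, the numerator of $F$ has at least two zeros and no poles, while the denominator has exactly one zero. So $F$ depends on $x_1$, a contradiction. Thus $Z=0$.

\medskip\emph{Three variables.} Here $m=3$ and all $k_r=1$. We may replace $t_s$ by $t=\prod_{r=1}^3(w-x_r)$, with $w$ a parameter. The assertion depends only on the exchange relations (\ref{exch}) among $e_1,e_2,e_3$. Write $\gamma=\theta(\theta-1)$ over $\overline C$. With $u=x_r-x_q$ these relations have
\[
\rho_{rq}=\frac{(u+\theta)(u+1-\theta)(u-1)}{(u-\theta)(u-1+\theta)(u+1)} .
\]
The three terms of the Ruijsenaars operator
\[
X=\sum_{r=1}^3\ \prod_{q\ne r}\frac{x_r-x_q-\theta}{x_r-x_q}\;T_r
\]
obey the same relations, so we may work with $X$.

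By the case $m=2$, we have $(\ad X)^3t=G\,T_1T_2T_3$ for some rational $G$. Both $X$ and $t$ preserve symmetric polynomials. Applying the identity to the function $1$ shows that $G$ is a polynomial. The coefficients of $X$ have total degree $0$, so each commutator with $X$ lowers the total degree by at least one. Hence $G$ does not depend on $x_1,x_2,x_3$. Finally, $T_1T_2T_3$ commutes with $X$, and therefore $(\ad X)^4t=0$. \qed

\end{document}
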